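\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inf}{\operatorname{Inf}}

\title[Noether's problem for groups of order $p^5$]
{Noether's problem and unramified cohomology for groups of order $p^5$,
for all odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
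Let $p$ be an odd prime, $G$ a group of order $p^5$, and $k$ a field of
characteristic different from $p$ with enough roots of unity. We determine
exactly when the invariant field $k(G)$ has a rational extension of degree
prime to $p$. This happens if and only if the unramified cohomology of
$\bar k(G)$ vanishes in all positive degrees. We decide the rationality of
$k(G)$ for every $G$ except the two extraspecial groups with $p\ge5$, and
we show that unramified cohomology gives no obstruction for those two.
The non-rationality of the isoclinism families $\Phi_7$ and $\Phi_6$ (the
latter for $p\geq5$) was previously known only for $p\le 7$, in
characteristic zero, by computer. We also show that Noether's problem has a
negative answer for the unitriangular groups $U_n(\FF_q)$ with $n\geq 3$
and $q$ odd and not prime.
\end{abstract}

\maketitle

\section{Introduction}

For a field $k$ and a finite group $G$, put $k(G)=k(x_g:g\in G)^G$.
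Noether's problem asks whether $k(G)$ is rational over $k$. Throughout,
$p$ is an odd prime and $\operatorname{char}k\neq p$. In characteristic $p$
the answer is positive for all $p$-groups, by Kuniyoshi and Gasch\"utz.
For a $p$-group $G$ we abbreviate
\[
H^i_{\nr}(\bar k(G))=H^i_{\nr}(\bar k(G)/\bar k,\ \QQ_p/\ZZ_p).
\]
These groups are stable birational invariants \cite{CTO}. They vanish for
$i\geq1$ if $k(G)$ is retract rational \cite{Me}, and in particular if
$k(G)$ is rational or stably rational.

\subsection*{Previous results}
The groups of order $p^5$ form ten isoclinism families
$\Phi_1,\dots,\Phi_{10}$ \cite{Ja}. The family $\Phi_5$ consists of the two
extraspecial groups. Let $|G|=p^5$, let $e$ be the exponent of $G$, and let
$\zeta_e$ denote a primitive $e$-th root of unity.

\begin{itemize}
\item[(K1)] If $\zeta_e\in k$ and $G\in\Phi_i$ with $i\in\{1,2,3,4,8,9\}$,
then $k(G)$ is rational (Michailov \cite[Theorem 1.10]{Mi}).

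\item[(K2)] The group $H^2_{\nr}(\bar k(G))$ is the Bogomolov multiplier
$B_0(G)$ \cite{Bo}. It is nonzero if and only if $G\in\Phi_{10}$
(Hoshi, Kang and Kunyavskii \cite[Theorem 1.12]{HKK}; see also Moravec
\cite{Mo}).

\item[(K3)] If $p=3$, $\zeta_e\in k$ and $G\notin\Phi_7\cup\Phi_{10}$, then
$k(G)$ is rational (Chu, Hoshi, Hu and Kang \cite[Theorem 1.13]{CHHK}).
That paper leaves $\Phi_7$ open.

\item[(K4)] Hoshi, Kang and Yamasaki \cite[Theorems 1.14, 1.15]{HKY2}
determined $H^3_{\nr}(\CC(G))$ by computer for $p=3,5,7$. For $p=3$ it is
nonzero exactly for $\Phi_7$. For $p=5,7$ it is nonzero exactly for
$\Phi_6,\Phi_7,\Phi_{10}$.
\end{itemize}

This leaves $\Phi_6$ and $\Phi_7$ open for every $p\ge11$, and $\Phi_5$
open for every $p\geq5$.\footnote{The preprint \cite{Che} asserts
rationality for $\Phi_5,\Phi_6,\Phi_7$ when $p\ge5$. For $\Phi_6$ and
$\Phi_7$ this contradicts (K4). Its argument for $\Phi_5$ uses its
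Lemma~3.3, whose proof assumes that a monomial action stays monomial after
a non-monomial change of variables. Like \cite{HKY2}, we regard that case
as open.}

\subsection*{New results}

\begin{mainthm}\label{A}
Let $G$ have order $p^5$. Suppose that $G\in\Phi_7$, or that $p\geq5$ and
$G\in\Phi_6\cup\Phi_{10}$. Then $H^3_{\nr}(\bar k(G))\ne0$ for every field
$k$ of characteristic different from $p$. In particular, $k(G)$ is not
retract rational.
\end{mainthm}

\begin{mainthm}\label{B}
Let $G$ be extraspecial of order $p^5$ and exponent $e$, and let
$\zeta_e\in k$. Then $k(G)$ has a finite extension of degree prime to $p$
which is rational over $k$.
\end{mainthm}

These give the following classification.

\begin{mainthm}\label{C}
Let $G$ have order $p^5$ and exponent $e$, and let $\zeta_e\in k$. The
following are equivalent.
\begin{enumerate}
\item $G\notin\Phi_7\cup\Phi_{10}$, and moreover $G\notin\Phi_6$ if $p\geq5$.
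\item $k(G)$ has a $k$-rational finite extension of degree prime to $p$.
\item $H^i_{\nr}(\bar k(G)/\bar k,\QQ_\ell/\ZZ_\ell)=0$ for all $i\geq1$
and all primes $\ell\ne\operatorname{char}k$.
\item $H^2_{\nr}(\bar k(G))=H^3_{\nr}(\bar k(G))=0$.
\end{enumerate}
For $k=\CC$ they are also equivalent to universal $\CH_0$-triviality of a
smooth projective model of $\CC(G)$. If $p=3$, or if $G$ is not
extraspecial, they are equivalent to each of rationality, stable
rationality and retract rationality of $k(G)$.
\end{mainthm}

For $p=3$ this completes (K3) over every field considered there, including
those of positive characteristic. For every $p\ge5$, Theorems \ref{A} and
\ref{C} show that $H^3_{\nr}(\bar k(G))\neq0$ exactly for
$\Phi_6,\Phi_7,\Phi_{10}$. We do not determine the order of this group.
We also do not decide whether $k(G)$ is rational for the two extraspecial
groups when $p\ge5$. By Theorem \ref{C}, neither unramified cohomology nor
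decomposition of the diagonal can disprove it.

The method also applies to larger groups. Let $U_n(\FF_q)$ be the group of
upper unitriangular $n\times n$ matrices over $\FF_q$.

\begin{mainthm}\label{D}
Let $q=p^r$ with $r\geq2$, and let $n\geq3$. Then
$H^3_{\nr}(\bar k(U_n(\FF_q)))\neq0$, so $k(U_n(\FF_q))$ is not retract
rational. Moreover, the least order of a $p$-group of nilpotency class two
with $H^2_{\nr}=0$ and $H^3_{\nr}\ne0$ is $p^6$.
\end{mainthm}

The earlier class two examples have order $p^{12}$ (Peyre \cite{Pe}) and
$p^9$ (Hoshi, Kang and Yamasaki \cite{HKY1}).

Theorems \ref{A} and \ref{D} are proved by constructing explicit cohomology
classes. Theorem \ref{B} is proved by relating $k(G)$ to the variety of
Kummer elements of a symbol algebra and applying Rost's chain construction
\cite{Ro1,Ro2}. We use neither (K4) nor a computer.

We use two standard facts about a finite group $G$ acting on a field $L$.
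\begin{itemize}
\item[(F1)] (No-name lemma, \cite[Theorem 1]{HK}.) If $G$ acts faithfully
on $L$ and semilinearly on $Lt_1\oplus\dots\oplus Lt_m$, then
$L(t_1,\dots,t_m)^G$ is purely transcendental over $L^G$.
\item[(F2)] (\cite[Theorem 3.1]{AHK}.) For $m=1$ the same holds without
faithfulness.
\end{itemize}

\section{A criterion for $H^3_{\nr}\neq0$}\label{s:crit}

In Sections \ref{s:crit}--\ref{s:six} the field $k$ is algebraically closed
and $G$ is a finite $p$-group. We fix compatible $p$-power roots of unity
and omit Tate twists. Put $T=\QQ_p/\ZZ_p$, and regard $\FF_p$ as the
subgroup $\frac1p\ZZ_p/\ZZ_p$ of $T$. Homology has integer coefficients,
so $H^i(G,T)=\operatorname{Hom}(H_i(G),T)$. The Bockstein
$\delta\colon H^i(G,T)\to H^{i+1}(G,\ZZ_p)$ is bijective for $i\geq1$.

\subsection*{Chains}
We write $(x_1|\dots|x_n)$ for the generators of the normalized bar
complex. For an element $g$ and chains on its centralizer $C_G(g)$, the
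shuffle product is given by
\[
(x)\times g=(x|g)-(g|x),\qquad
(x|y)\times g=(x|y|g)-(x|g|y)+(g|x|y).
\]
It satisfies $\partial(c\times g)=(\partial c)\times g$. On homology it is
the cross product with the generator of $H_1(\ZZ)$, followed by the map
induced by $C_G(g)\times\ZZ\to G$, $(x,n)\mapsto xg^n$.

For commuting elements, $x\wedge y\in H_2(G)$ and
$x\wedge y\wedge z=(x\wedge y)\times z\in H_3(G)$ denote the images of the
fundamental classes of $\ZZ^2$ and $\ZZ^3$. We call these \emph{toral}
classes. If $G$ is abelian, then $H_2(G)=\bigwedge^2G$. By the definition
of $B_0$ and duality, $B_0(G)=0$ if and only if $H_2(G)$ is generated by
toral classes.

If $u=[x,y]=x^{-1}y^{-1}xy$, then
\begin{equation}\label{eq:b}
b(x,y):=(yx|u)-(x|y)+(y|x)\qquad\text{satisfies}\qquad\partial b(x,y)=(u).
\end{equation}

\subsection*{Chern classes}
Let $V$ be the sum of three copies of the regular representation. Let
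$U\subset V$ be the open set on which $G$ acts freely, and put $X=U/G$.
The complement of $U$ has codimension at least $3$. By purity and the
Hochschild--Serre spectral sequence, $H^i(X,\ZZ/p^n)=H^i(G,\ZZ/p^n)$ for
$i\le4$, and likewise with coefficients $\ZZ_p$.

A representation $\rho$ of $G$ over $k$ defines a vector bundle on $X$,
and hence classes $c_i(\rho)\in H^{2i}(G,\ZZ_p)$ for $i=1,2$. These are
functorial in $G$; see \cite{To}. Let $\Ch(G)\subset H^4(G,\ZZ_p)$ be the
subgroup generated by the classes $c_2(\rho)$ with $\rho$ irreducible and
the products $c_1(\chi)c_1(\chi')$ with $\chi,\chi'$ linear characters.
By the Whitney formula, it contains $c_2$ of every virtual representation.

\begin{lemma}\label{l:toral}
If $\gamma\in\Ch(G)$, then $\delta^{-1}\gamma$ vanishes on all toral
classes in $H_3(G)$.
\end{lemma}

\begin{proof}
By restriction we may assume that $G$ is abelian. Then $\delta^{-1}\gamma$
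is a sum of classes $\chi\cup\delta\chi'$ with $\chi,\chi'\in H^1(G,T)$.
The pullback of $\delta\chi'$ to $\ZZ^3$ is zero, because
$H^2(\ZZ^3,\ZZ_p)$ is torsion free.
\end{proof}

Over $\CC$ the following criterion is essentially due to Peyre \cite{Pe}.
We give a proof valid in every characteristic other than $p$.

\begin{prop}\label{p:crit}
Suppose that $\alpha\in H^3(G,T)$ satisfies
\begin{itemize}
\item[(U)] $\alpha(c\times g)=0$ for all $g\in G$ and all
$c\in H_2(C_G(g))$;
\item[(N)] $\delta\alpha\notin\Ch(G)$.
\end{itemize}
Then $H^3_{\nr}(k(G))\neq0$.
\end{prop}

\begin{proof}
By (F1), $K=k(X)$ is purely transcendental over $k(G)$. It therefore
suffices to show that the image $\alpha_K\in H^3(K,T)$ of $\alpha$ is
unramified and nonzero.

\emph{The class is unramified.} Take a discrete valuation of $K$ trivial on
$k$, with completion $\kappa((\pi))$. Since $G$ is a $p$-group and $\kappa$
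contains all $p$-power roots of unity, the homomorphism from the absolute
Galois group of $\kappa((\pi))$ to $G$ factors through
$\Gal(\kappa)\times\ZZ_p$. Here $\ZZ_p$ is the maximal pro-$p$ quotient of
inertia. The homomorphism is thus given by an element $g\in G$ and a
homomorphism $\varphi\colon\Gal(\kappa)\to C_G(g)$.

Up to sign, the residue map is the projection of
$H^3(\Gal(\kappa)\times\ZZ_p,T)$ onto its K\"unneth component
$H^2(\kappa,T)$. By naturality, the residue of $\alpha_K$ is
$\pm\varphi^*$ of the class $c\mapsto\alpha(c\times g)$ in
$H^2(C_G(g),T)$. This is zero by (U).

\emph{The class is nonzero.} Suppose that $\alpha_K=0$. For large $n$ we
can then represent $\alpha$ by a class $\alpha_n\in H^3(X,\ZZ/p^n)$ that
vanishes outside a reduced divisor $D$. Choose a closed subset $W\subset D$,
of codimension at least $2$ in $X$, such that $D\setminus W$ is smooth. On
$X\setminus W$, the class $\alpha_n$ is the Gysin image of some
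$\eta\in H^1(D\setminus W,\ZZ/p^n)$. After enlarging $W$, we may assume that
$\eta$ is the Kummer class of a unit. Then $\eta$ lifts to
$\ZZ_p$-coefficients, and so does $\alpha_n|_{X\setminus W}$. Hence
$\delta\alpha$ vanishes on $X\setminus W$.

By purity, $\delta\alpha$ is a $\ZZ_p$-linear combination of classes of
codimension two subvarieties $Y\subset X$. We have $[Y]=-c_2(\OO_Y)$
\cite[Example 15.3.1]{Fu}. The map
$R(G)=K_0^G(V)\to K_0^G(U)=K_0(X)$ is surjective, by homotopy invariance
and localization. So the class of $Y$ lies in $\Ch(G)$. As $\Ch(G)$ is a
finite $p$-group, it is a $\ZZ_p$-submodule. Thus $\delta\alpha\in\Ch(G)$,
contrary to (N).
\end{proof}

The next lemma lets us treat just one group in each family. Over $\CC$ it
is due to Bogomolov and B\"ohning \cite{BB}.

\begin{lemma}\label{l:iso}
If $G_1$ and $G_2$ are isoclinic $p$-groups, then $k(G_1)$ and $k(G_2)$ are
stably isomorphic.
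\end{lemma}

\begin{proof}
Let $G$ be the fibre product of $G_1$ and $G_2$ over
$G_1/Z(G_1)\cong G_2/Z(G_2)$. Its derived subgroup $G'$ is the graph of the
isomorphism $G_1'\cong G_2'$. So $G'$ meets the kernel of each surjection
$G\to G_i$ trivially.

Let $V_i$ and $W$ be the regular representations of $G_i$ and $G/G'$. Then
$V_i\oplus W$ is a faithful representation of $G$, so $k(V_i\oplus W)^G$ is
stably isomorphic to $k(G)$ by (F1). As $W$ is a sum of characters,
repeated use of (F2) shows that $k(V_i\oplus W)^G$ is purely transcendental
over $k(G_i)$.
\end{proof}

\section{The families $\Phi_7$ and $\Phi_{10}$}\label{s:seven}

Let $\epsilon\in\{0,1\}$, and assume $p\geq5$ if $\epsilon=1$. Let
$\mathfrak h$ be the Lie algebra over $\FF_p$ with basis $e_2,e_3,e_4,e_5$,
where $[e_2,e_3]=e_5$ and $e_4,e_5$ are central. Let $H$ be $\mathfrak h$
with the group law $xy=x+y+\frac12[x,y]$. Group commutators in $H$ agree
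with Lie brackets.

Define a linear map $N$ on $\mathfrak h$ by
\[
Ne_2=\epsilon e_3,\qquad Ne_3=e_4,\qquad Ne_4=e_5,\qquad Ne_5=0.
\]
Since $N^{3+\epsilon}=0$, the map $\sigma=\exp N$ is defined and has order
$p$. It fixes $e_5$ and acts with determinant $1$ on
$\mathfrak h/\langle e_4,e_5\rangle$, so it is an automorphism of
$\mathfrak h$ and of $H$. Put
\[
G=H\rtimes\langle\sigma\rangle,\qquad Z=\langle e_5\rangle,\qquad
M=H/Z\cong\FF_p^3,\qquad \bar G=G/Z=M\rtimes\langle\sigma\rangle .
\]

To identify $G$, put $a=\sigma^{-1}$ and $a_{i+1}=[a_i,a]$.
\begin{itemize}
\item For $\epsilon=0$, take $a_1=e_3$. Then $a_2=e_4+\frac12e_5$ and
$a_3=[a_1,e_2^{-1}]=e_5$. These are the commutator relations of $\Phi_7$ in
\cite{Ja}. The group $G$ is $\Phi_7(1^5)$ if $p\ge5$, and is the group
$G(243,56)\in\Phi_7$ of \cite[\S3]{CHHK} if $p=3$.
\item For $\epsilon=1$, take $a_1=e_2$. Then $[a_1,a_2]=a_4=e_5$, and $G$
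is the group $\Phi_{10}(1^5)$ of \cite{Ja}.
\end{itemize}

The automorphism $e_i\mapsto(-1)^ie_i$ of $\mathfrak h$ conjugates $N$ to
$-N$. It therefore extends to an automorphism $\theta$ of $G$ with
$\theta(\sigma)=\sigma^{-1}$. Note that $\theta$ inverts $Z$.

\begin{lemma}\label{l:reps}
For each nontrivial character $\lambda$ of $Z$ there is a unique
irreducible representation $\rho_\lambda$ of $G$ on which $Z$ acts by
$\lambda$. It has dimension $p^2$. Moreover,
$|C_G(g)|=|C_{\bar G}(\bar g)|$ for all $g\notin Z$.
\end{lemma}

\begin{proof}
The subgroup $B=\langle e_3,e_4,e_5\rangle$ is abelian and normal, of index
$p^2$. Conjugation by $\sigma$ sends $e_4$ to $e_4+e_5$. Conjugation by
$e_2$ fixes $e_4$ and sends $e_3$ to $e_3+e_5$. So $G/B$ permutes the $p^2$
extensions of $\lambda$ to $B$ simply transitively. The first two
assertions follow from Clifford theory, over $k$ and also over $\CC$.

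Over $\CC$ we get $\Ind_Z^G\lambda=p^2\rho_\lambda$, so the character of
$\rho_\lambda$ vanishes outside $Z$. Column orthogonality gives the last
assertion.
\end{proof}

\begin{lemma}\label{l:U}
Every class in $H^3(G,T)$ inflated from $\bar G$ satisfies {\rm(U)}.
\end{lemma}

\begin{proof}
Let $C=C_G(g)$, $\bar C=C/Z$ and $c\in H_2(C)$. We show that the image
$\bar c\times\bar g$ of $c\times g$ in $H_3(\bar C)$ is zero. This is clear
if $g\in Z$.

If $\bar g$ is not central in $\bar G$, then $|\bar C|\le p^2$ by
Lemma \ref{l:reps}. Hence $\bar C$ is abelian, and $\bar c\times\bar g$ lies
in the image of $\bigwedge^3\bar C=0$.

Suppose that $\bar g\neq1$ is central in $\bar G$. Then $|\bar C|=p^3$. If
$\epsilon=1$, the centre of $\bar G$ is $\langle e_4\rangle$, and
$\bar C=M$. If $\epsilon=0$, then $\bar G\cong\ZZ/p\times U_3(\FF_p)$ has
exponent $p$, and its centre $\langle e_2,e_4\rangle$ is a subgroup of
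index $p$ in $\bar C$. In both cases $\bar C\cong\FF_p^3$.

The group $C$ is not abelian, because it has index $p$ and $G$ has an
irreducible representation of dimension $p^2$. So the commutator form
$\omega\colon\bigwedge^2\bar C\to Z$ is nonzero. Its radical contains
$\bar g$, and comparing dimensions gives $\ker\omega=\bar g\wedge\bar C$.
The exact sequence $H_2(C)\to H_2(\bar C)\to Z$ of the central extension
shows that $\bar c\in\ker\omega$. Hence $\bar c\times\bar g=0$.
\end{proof}

Let $t=e_2\wedge e_3\wedge e_4\in H_3(\bar G)$. Clearly $\theta_*t=-t$.

\begin{lemma}\label{l:t}
The class $t$ is the image of a class $\tilde t\in H_3(G)$. There is a
class $\bar\alpha\in H^3(\bar G,T)$ with $\bar\alpha(t)\neq0$.
\end{lemma}

\begin{proof}
Put $u=[e_2,e_3]=e_5$ and $v=[e_3,\sigma^{-1}]=e_4+\frac12e_5$. Then $u$ is
central in $G$, and $v$ is central in $H$. By \eqref{eq:b}, the chain
\[
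-\,b(e_2,e_3)\times v\;-\;b(e_3,\sigma^{-1})\times u
\]
has boundary $-(u)\times v-(v)\times u=0$. In $\bar G$ its second term
vanishes, and its first term becomes
$\big((e_2|e_3)-(e_3|e_2)\big)\times e_4$. So its class $\tilde t$ maps
to $t$.

Using coordinates in the basis $e_2,e_3,e_4$, define a $\sigma$-invariant
trilinear form on $M$ by
\[
\tau(x,y,z)=
\begin{cases}
x_2(y_3z_4-y_4z_3)&\text{if }\epsilon=0,\\
\det(x,y,z)&\text{if }\epsilon=1.
\end{cases}
\]
The map $m\colon\bar G\to M$, $x\sigma^i\mapsto x$, is a crossed
homomorphism. Let $\bar\alpha$ be the class of the $\FF_p$-valued cocycle
$\tau(m\cup m\cup m)$. Its value on $t$ is the alternating sum of $\tau$
over the permutations of $(e_2,e_3,e_4)$. This is $2$ if $\epsilon=0$, and
$6$ if $\epsilon=1$. In both cases it is nonzero in $\FF_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $\Phi_7$ and $\Phi_{10}$]
Let $\alpha=\Inf\bar\alpha\in H^3(G,T)$. It satisfies (U) by
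Lemma \ref{l:U}. Suppose that (N) fails. Every irreducible representation
of $G$ other than the $\rho_\lambda$ factors through $\bar G$, so
\[
\delta\alpha=\Inf\gamma+\sum_\lambda n_\lambda c_2(\rho_\lambda)
\qquad\text{with }\gamma\in\Ch(\bar G),\ n_\lambda\in\ZZ .
\]
Since $\theta$ inverts $Z$, Lemma \ref{l:reps} gives
$\theta^*\rho_\lambda\cong\rho_{\lambda^{-1}}\cong\rho_\lambda^\vee$.
Therefore $\theta^*$ fixes $c_2(\rho_\lambda)$, and
\[
\alpha-\theta^*\alpha=\Inf\delta^{-1}(\gamma-\theta^*\gamma).
\]
Evaluate both sides on $\tilde t$. The left side gives
$2\bar\alpha(t)\ne0$. The right side gives $0$ by Lemma \ref{l:toral},
since $t$ is toral. This contradiction proves (N). Now apply
Proposition \ref{p:crit} and Lemma \ref{l:iso}.
\end{proof}

\section{The family $\Phi_6$}\label{s:six}

Let $p\geq5$. Let $L$ be the graded Lie ring with $\ZZ$-basis $a,b,w,u,v$,
of degrees $1,1,2,3,3$, in which $u$ and $v$ are central and
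\[
[a,b]=w,\qquad[a,w]=u,\qquad[b,w]=v.
\]
Define a symmetric bilinear form on $L$ by
\[
\langle w,w\rangle=\langle a,v\rangle=1,\qquad\langle b,u\rangle=-1,
\]
with all other pairings of basis elements zero. Then
$\langle[x,y],z\rangle$ is the determinant of the $(a,b,w)$-coordinates of
$x,y,z$. So the form is invariant.

Let $G$ and $\tilde G$ be $\mathfrak g=L/pL$ and $L/p^2L$, respectively,
with the Baker--Campbell--Hausdorff product
\[
xy=x+y+\tfrac12[x,y]+\tfrac1{12}\big([x,[x,y]]+[y,[y,x]]\big).
\]
Then $G$ is the free two-generator group of class three and exponent $p$,
which is $\Phi_6(1^5)$. Its centre is $Z=\FF_pu+\FF_pv$. Conjugation by $x$
is $\exp(\operatorname{ad}x)$, and this preserves the form.

\subsection*{The class}
Identify $pL/p^2L$ with the adjoint $G$-module $\mathfrak g$. Let
$\eta\in H^2(G,\mathfrak g)$ be the class of the extension
\[
0\to\mathfrak g\to\tilde G\to G\to1 .
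\]
Multiplication by $(1+p)^i$ in degree $i$ is an automorphism $\psi$ of
$\tilde G$. It induces the identity on the kernel $\mathfrak g$ and on the
quotient $G$. Hence $d(x)=\psi(\tilde x)\tilde x^{-1}$ does not depend on
the lift $\tilde x$ of $x$, and $d\colon G\to\mathfrak g$ is a crossed
homomorphism. Let $\alpha\in H^3(G,T)$ be the image of
\[
\langle d\cup\eta\rangle\in H^3(G,\FF_p).
\]

\subsection*{Condition (U)}
The bracket relations show that the centralizer of any $x\notin Z$ is the
abelian group $\FF_px+Z$. It is the image of the abelian subgroup of
$\tilde G$ generated by $\tilde x,u,v$. So every homomorphism $\ZZ^3\to G$
lifts to $\tilde G$, and therefore pulls $\eta$ back to zero. Thus $\alpha$
vanishes on all toral classes.

For every $g\in G$, the group $H_2(C_G(g))$ is generated by toral classes.
For $g\notin Z$ this holds because $C_G(g)$ is abelian. For $g\in Z$ it
holds because $B_0(G)=0$, by (K2). So each class $c\times g$ is a sum of
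toral classes, and (U) follows.

\subsection*{Condition (N)}
We restrict to the subgroup $C\cong\ZZ/p$ generated by $w$. Let
$\chi\in H^1(C,\FF_p)$ satisfy $\chi(w)=1$, and put
$\xi=\delta\chi\in H^2(C,\ZZ_p)$.

In $\tilde G$ we have $\psi(w)=(1+2p)w$, so $d|_C=2w\otimes\chi$. The
element $w\in\tilde G$ has $p$-th power $pw$, so
$\eta|_C=\pm w\otimes\beta\chi$, where $\beta$ is the mod $p$ Bockstein.
Since $\langle w,w\rangle=1$, we obtain
\[
\alpha|_C=\pm2\,\chi\cup\beta\chi,\qquad
\delta\alpha|_C=\pm2\xi^2\neq0 .
\]
It now suffices to show that $c_1(\rho|_C)=c_2(\rho|_C)=0$ for every
irreducible representation $\rho$ of $G$. There are three cases.

\begin{itemize}
\item If $\rho$ is linear, then $\rho|_C$ is trivial, because $w\in G'$.

\item If $\rho$ is nonlinear and trivial on $Z$, then $\rho(w)$ is a
scalar, because $w$ is central in $G/Z$. The total Chern class of $\rho|_C$
is $(1+j\xi)^{\dim\rho}$ for some $j$. As $p\mid\dim\rho$, this is a
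polynomial in $\xi^p$.

\item Suppose that $\rho$ is nontrivial on $Z$. The element $w$ is
conjugate to $wz$ for every $z\in Z$, so $\rho|_C$ is a multiple of the
regular representation. Its total Chern class is a power of
$\prod_{j\in\FF_p}(1+j\xi)=1-\xi^{p-1}$, and $p-1>2$.
\end{itemize}

This proves (N). Proposition \ref{p:crit} and Lemma \ref{l:iso} complete
the proof of Theorem \ref{A}. \qed

\section{The extraspecial groups}

We prove Theorem \ref{B}. Here $k$ is any field containing $\zeta_e$, and
$\zeta\in k$ is a primitive $p$-th root of unity. Projective bundles
parametrize lines.

Let $x=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, and let $y$ be the
cyclic permutation matrix with $xy=\zeta yx$. Their images generate a
subgroup $A\cong(\ZZ/p)^2$ of $\PGL_p$. Let $A$ act on the matrix algebra
$M_p$ by conjugation. Let it act on two variables $s,t$ by the characters
that make $sx$ and $ty$ invariant. Put
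\[
F=k(s,t)^A=k(s^p,t^p),\qquad D=M_p(k(s,t))^A .
\]
Then $D$ is the generic symbol algebra of degree $p$ over $F$, with
generators $sx$ and $ty$. It is a division algebra.

Let $\mathcal K\subset\PP(M_p)$ be the conjugacy class of $[x]$. It is a
geometrically integral, locally closed subvariety of dimension $n=p(p-1)$.
Its geometric points are the classes of the invertible matrices $X$ that
are conjugate to $\zeta X$. Galois descent along $k(s,t)/F$ gives a twisted
form $\mathcal K_D\subset\PP(D)$ over $F$, the variety of Kummer elements
of $D$.

\begin{lemma}\label{l:kummer}
The field $k(G)$ is $k$-isomorphic to a purely transcendental extension of
$F(\mathcal K_D)$.
\end{lemma}

\begin{proof}
The group $G$ has generators $g_1,h_1,g_2,h_2$ such that
$[g_1,h_1]=[g_2,h_2]$ generates the centre, the other pairs commute, and
all $p$-th powers are central. Send these generators to
$x\otimes1$, $y\otimes1$, $1\otimes x$, $1\otimes y$, each multiplied by an
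$e$-th root of unity chosen to give the correct $p$-th power. This defines
a faithful irreducible representation $V=k^p\otimes k^p\cong M_p$.

The group $G$ acts on $\PP(V)$ through $A\times A$, by left and right
multiplication. By (F1) and (F2), $k(G)$ is purely transcendental over
\[
K_0=k(\PGL_p)^{A\times A},
\]
of transcendence degree $p^5-p^2+1\geq2$.

Let $\mathcal Z$ be the conjugacy class of the pair $([x],[y])$. The group
$A$ is its own centralizer in $\PGL_p$. This holds scheme-theoretically,
since $A$ has no nonzero invariants in $M_p/k$. So
$\mathcal Z\cong\PGL_p/A$. The geometric points of $\mathcal Z$ are all the
pairs $([X],[Y])$ with $X,Y$ invertible and $XY=\zeta YX$. Thus
$\mathcal Z$ is open in the projectivization of the equivariant rank $p$
vector bundle on $\mathcal K$ whose fibre at $[X]$ is
$\{Y:XY=\zeta YX\}$.

This vector bundle descends to $\mathcal K_D$. Hence the function field of
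the twisted form $\mathcal Z_D$ is purely transcendental over
$F(\mathcal K_D)$. On the other hand, $A$ acts faithfully on $\PGL_p/A$, so
(F1) gives
\[
F(\mathcal Z_D)=k(\PGL_p/A)(s,t)^A=K_0(t_1,t_2)
\]
with $t_1,t_2$ independent variables. The lemma follows.
\end{proof}

The tower in the next proof, and the idea of computing its degree modulo
$p$, come from Rost's work on the chain lemma \cite{Ro1,Ro2}. We give a
complete proof of the statement that we need.

\begin{prop}\label{p:rost}
There are an $F$-rational variety $B$ of dimension $n$ and a dominant
rational map $B\dashrightarrow\mathcal K_D$ of degree prime to $p$.
\end{prop}

\begin{proof}
\emph{Step 1: the tower.} We construct varieties $B_i$ together with line
bundles $L_i$ and maps $\xi_i\colon L_i\to D\otimes\OO$. We omit pullbacks
from the notation. Start with
\[
B_0=\operatorname{Spec}F,\qquad L_{-1}=L_0=\OO,\qquad
\xi_{-1}=ty,\qquad\xi_0=sx .
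\]
For $0\le i\le p-1$, put
\[
E_i=\bigoplus_{j=0}^{p-1}L_{i-1}\otimes L_i^{\otimes j},\qquad
\pi_i\colon B_{i+1}=\PP(E_i)\to B_i .
\]
The products $\xi_{i-1}\xi_i^{\,j}$ define a map $E_i\to D\otimes\OO$. Let
$\xi_{i+1}$ be its restriction to the tautological subbundle
$L_{i+1}\subset E_i$. The variety $B=B_p$ is smooth, projective and
$F$-rational, of dimension $n$.

\emph{Step 2: the rational map.} Let $b\in B$ be a point such that
$D\otimes\kappa(b)$ is a division algebra. Choosing generators of the
lines $L_i(b)$ gives elements $X_i\in D\otimes\kappa(b)$ with
\[
X_{i+1}=X_{i-1}f_i(X_i),
\]
where $f_i$ is a nonzero polynomial of degree less than $p$.

We claim that all $X_i$ are invertible and that
$X_{i-1}X_i=\zeta^{\pm1}X_iX_{i-1}$. This holds for the pair $X_{-1},X_0$.
Suppose it holds for $X_{i-1},X_i$. Then $1,X_i,\dots,X_i^{p-1}$ are
eigenvectors for conjugation by $X_{i-1}$ with distinct eigenvalues. So
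$f_i(X_i)\neq0$, and $X_{i+1}$ is invertible. The commutation relation for
$X_i,X_{i+1}$ follows from the displayed formula. This proves the claim.

In particular $X_p$ is conjugate to $\zeta X_p$, so $[X_p]\in\mathcal K_D$.
The algebra $D$ remains a division algebra over the purely transcendental
extension $F(B)$, and over every finite extension of degree prime to $p$.
Therefore $\xi_p$ defines a rational map
$\varphi\colon B\dashrightarrow\mathcal K_D$, and every closed point of the
zero scheme $S$ of $\xi_p$ has degree divisible by $p$.

\emph{Step 3: an intersection number.} Put $h_i=c_1(L_i^{-1})$ in the Chow
ring. Modulo $p$,
\[
c(E_i)=\prod_{j=0}^{p-1}(1-h_{i-1}-jh_i)
\equiv1-h_i^{p-1}-\big(h_{i-1}^p-h_{i-1}h_i^{p-1}\big).
\]
By the definition of Segre classes \cite[\S\S3.1--3.2]{Fu}, the class
$\pi_{i*}\big(h_{i+1}^{(i+1)(p-1)}\big)$ is the part of $c(E_i)^{-1}$ of
degree $i(p-1)$.

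The two nonconstant homogeneous terms above have degrees $p-1$ and $p$.
Suppose that $r(p-1)+r'p=i(p-1)$ with $r,r'\geq0$. Then $p-1$ divides $r'$,
and $i<p$ forces $r'=0$. Hence
\[
\pi_{i*}\big(h_{i+1}^{(i+1)(p-1)}\big)\equiv h_i^{i(p-1)}\pmod p
\qquad(0\le i\le p-1).
\]
Pushing down the whole tower gives $\deg h_p^n\equiv1\pmod p$.

\emph{Step 4: the degree.} Let $\tilde B\to B$ be the blow-up of $S$, with
exceptional divisor $E$. Then $\varphi$ extends to a morphism from
$\tilde B$ to the closure $\overline{\mathcal K}_D\subset\PP(D)$, and the
hyperplane class pulls back to $h_p-E$. The difference $(h_p-E)^n-h_p^n$ is
represented by a zero-cycle on $E$. Its degree is divisible by $p$, by
Step 2.

Set $\deg\varphi=0$ if $\varphi$ is not dominant. The projection formula
gives
\[
\deg\varphi\cdot\deg\overline{\mathcal K}_D
=\deg(h_p-E)^n\equiv1\pmod p .
\]
So $\varphi$ is dominant, of degree prime to $p$.
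\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{l:kummer}, $k(G)\cong F(\mathcal K_D)(z_1,\dots,z_m)$ for
some independent variables $z_i$. By Proposition \ref{p:rost},
$F(B)(z_1,\dots,z_m)$ is an extension of degree prime to $p$. It is
rational over $F=k(s^p,t^p)$, hence over $k$.
\end{proof}

\section{Proof of Theorem \ref{C}}

The implication (1)$\Rightarrow$(2) follows from (K1), (K3) and
Theorem \ref{B}.

Assume (2). The field $k(x_g:g\in G)$ is a rational extension of $k(G)$ of
degree $p^5$. So $k(G)$ has two rational extensions of coprime degrees, and
the same holds after extending scalars to $\bar k$. An unramified class of
positive degree on $\bar k(G)$ restricts to zero in both extensions. By
corestriction it is killed by both degrees, so it is zero. This proves (3).

The implication (3)$\Rightarrow$(4) is trivial, and (4)$\Rightarrow$(1)
follows from (K2) and Theorem \ref{A}.

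Let $k=\CC$, and let $Y$ be a smooth projective model of $\CC(G)$. A
unirational parametrization of $Y$ of degree $N$ shows that $N$ kills the
degree zero part of $\CH_0(Y_L)$ for every field $L\supset\CC$. So (2)
implies that $Y$ is universally $\CH_0$-trivial. Conversely, universal
$\CH_0$-triviality implies (3), by \cite[Theorem 2.11]{Me}.

Finally, suppose that $p=3$ or $G\notin\Phi_5$. Then (1) implies that
$k(G)$ is rational, by (K1) and (K3). Retract rationality implies (4).
\qed

\section{Proof of Theorem \ref{D}}

We may assume that $k$ is algebraically closed. First let $G=U_3(\FF_q)$.
Write its elements as triples, with
\[
(a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+ab').
\]
Let $(a,b,z)$ act on $\FF_q^2$ by $(b',z')\mapsto(b',z'+ab')$. This action
preserves the determinant, and $m(a,b,z)=(b,z)$ is a crossed homomorphism.
So $f=a\cup\det(m\cup m)$ is an $\FF_q$-valued $3$-cocycle. For
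$g_i=(a_i,b_i,z_i)$ it is given by
\[
f(g_1,g_2,g_3)=a_1\,(b_2z_3+a_2b_2b_3-z_2b_3).
\]
Choose an $\FF_p$-linear map $\ell\colon\FF_q\to\FF_p$ with $\ell(1)=1$.
Let $\alpha\in H^3(G,T)$ be the class of $\ell\circ f$.

\subsection*{Condition (U)}
The centralizer of a noncentral element is abelian. On it, either $a=0$ or
$b=\lambda a$ for a fixed $\lambda\in\FF_q$. In the first case $f$ vanishes.
In the second, each of the three terms of $f$ is symmetric in two of the
three arguments, so $f$ vanishes on toral classes. This proves (U) for
noncentral $g$.

For a central element $g=(0,0,w)$ we compute
$f\big((g_1|g_2)\times g\big)=2w\,a_1b_2$. Regard the coordinate $z$ as a
$1$-cochain. Then $a_1b_2=-z\big(\partial(g_1|g_2)\big)$, and so
\begin{equation}\label{eq:f}
f(c\times g)=-2w\cdot z(\partial c)\qquad\text{for every $2$-chain }c.
\end{equation}
This vanishes when $c$ is a cycle, which proves (U).

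\subsection*{Condition (N)}
Let $P=U_3(\FF_p)\subset G$. Put $x=(1,0,0)$, $y=(0,1,0)$ and
$u=[x,y]=(0,0,1)$. The chain $b(x,y)\times u$, with $b(x,y)$ as in
\eqref{eq:b}, is a cycle because $(u)\times u=0$. Let $t\in H_3(P)$ be its
class. By \eqref{eq:f}, $\alpha(t)=-2\neq0$.

The class $t$ maps to zero in $H_3(P/\langle u\rangle)$. Hence
$\delta\alpha|_P$ does not lie in the image $I\subset H^4(P,\ZZ_p)$ of
inflation from $P/\langle u\rangle$. It remains to show that $\Ch(G)$
restricts into $I$.

All products of first Chern classes of $P$ lie in $I$. Let $\rho$ be an
irreducible representation of $G$. If $\rho(u)=1$, then
$c_2(\rho|_P)\in I$. Otherwise $\dim\rho=q$, and $\rho|_P$ is a sum of $q/p$
copies of an irreducible representation $\rho_0$ of $P$ of dimension $p$.
Thus $c_2(\rho|_P)\equiv(q/p)\,c_2(\rho_0)$ modulo $I$. Since $u$ acts
trivially on $\rho_0\otimes\rho_0^\vee$, we have
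\[
2p\,c_2(\rho_0)=c_2(\rho_0\otimes\rho_0^\vee)+(p-1)c_1(\rho_0)^2\in I .
\]
As $p$ is odd and divides $q/p$, it follows that $c_2(\rho|_P)\in I$. This
proves (N).

\subsection*{Conclusion}
For $n\ge3$, taking the upper left $3\times3$ block gives a split
surjection $U_n(\FF_q)\to U_3(\FF_q)$. Condition (U) is preserved by any
pullback, and (N) is preserved by pullback along a split surjection.
Proposition \ref{p:crit} now gives the first assertion of Theorem \ref{D}.

The group $U_3(\FF_{p^2})$ has class two and order $p^6$. We check that
$B_0(U_3(\FF_q))=0$. Put $W=\FF_q^2$. By \cite[Lemma 5.1]{Bo}, it suffices
to show that the kernel of the commutator map
$\bigwedge^2_{\FF_p}W\to\FF_q$ is generated by decomposable elements. It is
generated by the elements $v\wedge\lambda v$ with $v\in W$ and
$\lambda\in\FF_q$, because the quotient by these elements is
$\bigwedge^2_{\FF_q}W\cong\FF_q$.

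Finally, no smaller $p$-group of class two has $H^3_{\nr}\ne0$. For groups
of order at most $p^4$, the field $k(G)$ is rational
\cite[Theorem 1.6]{CK}. For order $p^5$, Theorem \ref{C} applies, because
the groups in $\Phi_6$, $\Phi_7$ and $\Phi_{10}$ have class at least three.
\qed

\begin{thebibliography}{CHHK}

\bibitem[AHK]{AHK} H. Ahmad, M. Hajja, M. Kang, \emph{Rationality of some
projective linear actions}, J. Algebra 228 (2000), 643--658.

\bibitem[Bo]{Bo} F. Bogomolov, \emph{The Brauer group of quotient spaces by
linear group actions}, Math. USSR Izv. 30 (1988), 455--485.

\bibitem[BB]{BB} F. Bogomolov, C. B\"ohning, \emph{Isoclinism and stable
cohomology of wreath products}, in: Birational Geometry, Rational Curves,
and Arithmetic, Springer, 2013.

\bibitem[Che]{Che} Y. Chen, \emph{Noether's problem for $p$-groups of order
$p^5$}, arXiv:1309.0413.

\bibitem[CHHK]{CHHK} H. Chu, A. Hoshi, S.-J. Hu, M. Kang, \emph{Noether's
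problem for groups of order 243}, J. Algebra 442 (2015), 233--259.

\bibitem[CK]{CK} H. Chu, M. Kang, \emph{Rationality of $p$-group actions},
J. Algebra 237 (2001), 673--690.

\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple
d'Artin et Mumford}, Invent. Math. 97 (1989), 141--158.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer,
1998.

\bibitem[HK]{HK} M. Hajja, M. Kang, \emph{Some actions of symmetric
groups}, J. Algebra 177 (1995), 511--535.

\bibitem[HKK]{HKK} A. Hoshi, M. Kang, B. Kunyavskii, \emph{Noether's
problem and unramified Brauer groups}, Asian J. Math. 17 (2013), 689--714.

\bibitem[HKY1]{HKY1} A. Hoshi, M. Kang, A. Yamasaki, \emph{Degree three
unramified cohomology groups}, J. Algebra 458 (2016); arXiv:1503.08375.

\bibitem[HKY2]{HKY2} A. Hoshi, M. Kang, A. Yamasaki, \emph{Degree three
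unramified cohomology groups and Noether's problem for groups of order
243}, J. Algebra 544 (2020); arXiv:1710.01958.

\bibitem[Ja]{Ja} R. James, \emph{The groups of order $p^6$ ($p$ an odd
prime)}, Math. Comp. 34 (1980), 613--637.

\bibitem[Me]{Me} A. Merkurjev, \emph{Unramified elements in cycle modules},
J. London Math. Soc. 78 (2008), 51--64.

\bibitem[Mi]{Mi} I. Michailov, \emph{Noether's problem for $p$-groups with
an abelian subgroup of index $p$}, Algebra Colloq. 22 (2015);
arXiv:1201.5555.

\bibitem[Mo]{Mo} P. Moravec, \emph{Groups of order $p^5$ and their
unramified Brauer groups}, J. Algebra 372 (2012); arXiv:1203.3289.

\bibitem[Pe]{Pe} E. Peyre, \emph{Unramified cohomology of degree 3 and
Noether's problem}, Invent. Math. 171 (2008), 191--225.

\bibitem[Ro1]{Ro1} M. Rost, \emph{The chain lemma for Kummer elements of
degree 3}, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999), 185--190.

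\bibitem[Ro2]{Ro2} M. Rost, \emph{Chain lemma for splitting fields of
symbols}, preprint, 1998.

\bibitem[To]{To} B. Totaro, \emph{The Chow ring of a classifying space},
Proc. Sympos. Pure Math. 67 (1999), 249--281.

\end{thebibliography}

\end{document}
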